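\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Secret Key from Bell-Diagonal Qudits\\ with Unequal Phase Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two parties measure copies of a Bell-diagonal state and try to agree on a secret
key by public discussion, while an eavesdropper holds the purification. For the
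standard qubit protocols, advantage distillation with a repetition code is now
known to tolerate the largest possible noise. For qutrits with unequal phase
weights the corresponding question was left open. We answer it in the negative:
unless the two smallest phase weights coincide, key can be distilled strictly
beyond the threshold of advantage distillation. The obstruction is the phase of
a Bargmann invariant, and it is present for almost all phase weights in every odd
dimension. We then solve the feasibility problem exactly for states in which bit
and phase errors do not occur together. For every error group other than $\Z_4$,
such a state in dimension $d$ gives no key if and only if all bit errors have the
same probability $\mu$ and $0\le p_0-\mu\le d^2/\sum_k\lambda_{0k}^{-1}$. Here the
$\lambda_{0k}$ are the weights of the Bell states without a bit error, and $p_0$
is their sum. The converse rests on a quadratic comparison of channels that
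tensorizes.
\end{abstract}

\tableofcontents

\section{Introduction}

In the source model of key agreement~\cite{Maurer,AC}, Alice and Bob observe
i.i.d.\ copies of correlated variables $X$ and $Y$. They talk over a public
channel in order to produce a key that is hidden from an eavesdropper, Eve. The
most basic question about a source is whether this can be done at a positive
rate. In quantum cryptography $X$ and $Y$ are measurement outcomes on a shared
state, and Eve holds a purification of that state. The question then asks how much
noise classical post-processing can tolerate~\cite{GisinWolf}.

We consider Bell-diagonal states of two $d$-level systems. Such a state is a
maximally entangled state that has suffered a bit error $j$ and a phase error $k$
with probability $\lambda_{jk}$. After measurement in the computational basis, $X$
is uniform and $Y-X=j$ with probability $p_j=\sum_k\lambda_{jk}$. The numbers
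$\lambda_{0k}/p_0$ are called the \emph{phase weights}. They determine what Eve
knows about $X$ when $X=Y$.

\paragraph{Advantage distillation:}
The standard protocol for high noise is due to Maurer~\cite{Maurer}. Alice hides a
repetition codeword in a block of her symbols, and Bob keeps the block only if he
also sees a codeword. Let $c(a)$ be the overlap of Eve's states for $X=Y=0$ and for
$X=Y=a$. This protocol gives a key when
\begin{align}\label{eq:AD0}
p_0\,|c(a)|^2>\sqrt{p_a\,p_{-a}}\qquad\text{for some }a\neq0 .
\end{align}
See Bae and Ac\'in~\cite{BaeAcin} for its analysis against a quantum eavesdropper.
For qubits, \eqref{eq:AD0} gives Chau's thresholds $1/5$ and $(5-\sqrt5)/10$ for
the BB84 and six-state protocols~\cite{Chau}.

\paragraph{Converses:}
To show that no protocol does better, one needs an argument that survives passing
to many copies of the source. Gohari and Anantharam~\cite{GA} compare Eve with an
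auxiliary observer $J$. If $X$ and $Y$ are independent given $J$, and Eve's channel
is less noisy~\cite{KM} than that of $J$, then there is no key. Pauwels, Gisin and
Renner~\cite{PGR} used such a comparison to prove that bound information exists.
Sun, Bhatti and Elkouss~\cite{SBE} showed that Chau's thresholds are optimal; see
also~\cite{Tight}.

The recent paper~\cite{Limits} takes up the problem for Bell-diagonal states. It
lists qutrits with unequal phase weights, as well as the two-basis qudit protocol,
as open. It proves that in these cases no converse of the auxiliary-variable type
reaches the threshold of advantage distillation. This leaves two possibilities:
either a new kind of converse is needed, or there is a better protocol.

\paragraph{Our contributions:}
We show that for qutrits with unequal phase weights there is a better protocol.
More generally, suppose that the two sides of~\eqref{eq:AD0} are equal for some
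$a$, and that $c(2a)\overline{c(a)}^{\,2}$ is not a non-negative real number. We
prove that the key rate is then positive on a whole neighborhood of the state
(Theorem~\ref{thm:phase}). For qutrits this condition says precisely that the two
smallest phase weights differ, and it cannot be weakened
(Theorem~\ref{thm:qutrit}). The protocol adds a rarely used third word to the
repetition code, and chooses its length so that a certain phase accumulates.

Next we ask where the true threshold lies. We find it for the states without
simultaneous bit and phase errors, with arbitrary phase weights and in every
dimension (Theorem~\ref{thm:exact}). It is governed by the harmonic mean of the
phase weights. The answer holds for all protocols, with any number of rounds. This
class contains the standard attack on the two-basis qudit protocol, and we obtain
the exact threshold of that attack in closed form (Corollary~\ref{cor:two}).
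Section~\ref{sec:summary} says what remains open.

\section{Preliminaries}

All alphabets are finite, all Hilbert spaces are finite dimensional, and
logarithms are natural. Inner products are linear in the second argument. We write
$uu^*$ for the rank-one operator $v\mapsto\ip uv u$, and $\|\cdot\|_2$ for the
Hilbert--Schmidt norm. The indicator function of a set $H$ is $\one_H$, and that of
a point $x$ is $\delta_x$.

The \emph{affinity} of two positive semidefinite operators is
$$\cA(\rho,\sigma)=\tr\sqrt\rho\sqrt\sigma
=\tfrac12\big(\tr\rho+\tr\sigma-\|\sqrt\rho-\sqrt\sigma\|_2^2\big).$$
It is non-negative and continuous, it is additive over direct sums, and it is at
most $\sqrt{\tr\rho\,\tr\sigma}$.

\subsection{Bell-diagonal sources}

Let $G$ be an abelian group of order $d\ge2$, with characters $\chi_k$, $k\in G$,
where $\chi_0=1$. The usual choices are $\Z_d$ and the additive group of a finite
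field. The Bell states are
$|\Phi_{jk}\rangle=d^{-1/2}\sum_x\chi_k(x)|x,x+j\rangle$. Given a distribution
$\lambda$ on $G\times G$, Alice, Bob and Eve share
$$\sum_{j,k}\sqrt{\lambda_{jk}}\,|\Phi_{jk}\rangle\otimes|j,k\rangle_E .$$
Alice and Bob measure in the computational basis. The outcome $(x,x+j)$ has
probability $p_j/d$, and leaves Eve with the normalization of
$$\psi_{j,x}=\sum_k\sqrt{\lambda_{jk}}\,\chi_k(x)\,|j,k\rangle .$$
Vectors with different $j$ lie in orthogonal subspaces, which we call
\emph{sectors}. When $p_j>0$ we put $u_{j,x}=\psi_{j,x}/\sqrt{p_j}$ and
$$c_j(a)=\ip{u_{j,x}}{u_{j,x+a}}=\frac1{p_j}\sum_k\lambda_{jk}\chi_k(a).$$
Thus $c_j(-a)=\overline{c_j(a)}$, and $c_0$ is the function $c$ of the
Introduction.

A protocol acts on $n$ copies of this source. Alice and Bob use private randomness,
exchange public messages with transcript $F$, and output $K_A$ and $K_B$. A rate $r$
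is achievable if along a sequence of protocols $H(K_A|K_B)/n\to0$ and
$\liminf H(K_A|E^nF)/n\ge r$. We denote the supremum of achievable rates by
$S(\lambda)$. Our converses hold for this weak notion of secrecy. Our protocols end
with the Devetak--Winter scheme~\cite{DW}, so they are also secure in trace
distance.

\subsection{A test for positive key rate}

For $x,y\in G^n$ let
$\omega_{xy}=\bigotimes_{i=1}^n\psi_{y_i-x_i,x_i}\psi_{y_i-x_i,x_i}^*$. For
functions $\alpha,\beta:G^n\to[0,\infty)$ define
$$\omega(\alpha,\beta)=\sum_{x,y}\alpha(x)\beta(y)\,\omega_{xy},\qquad
P(\alpha,\beta)=\tr\omega(\alpha,\beta)
=\sum_{x,y}\alpha(x)\beta(y)\prod_ip_{y_i-x_i}.$$
Up to normalization, $\omega(\alpha,\beta)$ is Eve's state when Alice and Bob accept
a block with probabilities proportional to $\alpha$ and $\beta$. It is block
diagonal with respect to the error pattern $y-x$.

\begin{lemma}\label{lem:test}
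Suppose that for some $n$ and some $\alpha,\beta,\alpha',\beta':G^n\to[0,\infty)$,
\begin{align}\label{eq:test}
\cA\big(\omega(\alpha,\beta),\,\omega(\alpha',\beta')\big)>
\sqrt{P(\alpha,\beta')\,P(\alpha',\beta)} .
\end{align}
Then $S>0$ on a neighborhood of $\lambda$.
\end{lemma}

For a classical eavesdropper this criterion is due to Gohari, G\"unl\"u and
Kramer~\cite{GGK}. Appendix~\ref{app:test} adapts their argument to a quantum one.

\begin{example}
Take $n=1$ and
$(\alpha,\beta,\alpha',\beta')=(\delta_0,\delta_j,\delta_a,\delta_{a+j})$, where
$p_j>0$. Then~\eqref{eq:test} reads
\begin{align}\label{eq:AD}
p_j\,|c_j(a)|^2>\sqrt{p_{j+a}\,p_{j-a}} .
\end{align}
For $j=0$ this is~\eqref{eq:AD0}. The other values of $j$ correspond to Bob first
subtracting $j$ from his symbols.
\end{example}

Our two main tests use the fact that a perturbation of order $t^2$ can move a
square root by order $t$. For a vector $\varphi$, write
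$[\varphi]=\sqrt{\varphi\varphi^*}$. This is $\varphi\varphi^*/\|\varphi\|$ if
$\varphi\ne0$.

\begin{lemma}\label{lem:sqrt}
Let $T\ge0$, let $\psi$ be a vector, and let $\varphi$ be the projection of $\psi$
on $\ker T$. Then, as $t\downarrow0$,
$$\sqrt{T+t^2\psi\psi^*}=\sqrt T+t\,[\varphi]+o(t).$$
\end{lemma}

\begin{proof}
Let $Z_t=(\sqrt{T+t^2\psi\psi^*}-\sqrt T)/t$. Since the square root is operator
monotone and $\psi\psi^*\le\|\psi\|^2I$, we have $0\le Z_t\le\|\psi\|I$. Squaring
$\sqrt T+tZ_t$ gives
\begin{align}\label{eq:Zt}
\sqrt T\,Z_t+Z_t\sqrt T+tZ_t^2=t\,\psi\psi^* .
\end{align}
Let $Z\ge0$ be a limit point of $Z_t$. By~\eqref{eq:Zt}, $\tr\sqrt TZ=0$, so $Z$ is
supported on $\ker T$. Let $\Pi$ be the projection on $\ker T$. Multiplying
\eqref{eq:Zt} by $\Pi$ on both sides gives $\Pi Z_t^2\Pi=\varphi\varphi^*$. Hence
$Z^2=\varphi\varphi^*$, and the only limit point is $[\varphi]$.
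\end{proof}

\section{Quadratic domination}

This section provides the tool for our converses. We compare Eve with a classical
observer through an inequality between second moments. As with maximal
correlation~\cite{Wit}, tensorization is easy at this level, and entropies can be
brought in afterwards.

\begin{definition}\label{def:dom}
Let $(u_i)_{i\in\mathcal I}$ be unit vectors and let $W(s|i)$ be a classical channel
from $\mathcal I$ to $\mathcal S$. We say that $(u_i)$ \emph{dominates} $W$ if there
are Hermitian operators $(M_s)_{s\in\mathcal S}$, on some Hilbert space containing
the $u_i$, such that $\sum_sM_s=I$ and the operators $M(f)=\sum_sf(s)M_s$ satisfy
\begin{align}\label{eq:dom}
\|M(f)u_i\|^2\le\sum_sW(s|i)\,|f(s)|^2
\qquad\text{for all $i$ and all }f:\mathcal S\to\mathbb C .
\end{align}
\end{definition}

The $M_s$ need not be positive, so they need not describe a measurement.

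\begin{theorem}\label{thm:dom}
Suppose that $(u_i)$ dominates $W$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Tensorization: the vectors $u_{i_1}\otimes\dots\otimes u_{i_n}$ dominate
$W^{\otimes n}$.
\item Entropy comparison: let $\pi\ll\pi'$ be distributions on $\mathcal I$, and put
$\rho_\pi=\sum_i\pi(i)u_iu_i^*$. Then
$D(\rho_\pi\|\rho_{\pi'})\ge D(\pi W\|\pi'W)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Inequality~\eqref{eq:dom} says that the Gram matrix of the vectors
$(M_su_i)_s$ is at most the diagonal matrix with entries $W(s|i)$. Inequalities
between positive semidefinite matrices are preserved by tensor products. So the
operators $M_{s_1}\otimes\dots\otimes M_{s_n}$ have the required properties.

\medskip\noindent
(ii) We use Kosaki's variational formula~\cite{Kosaki}, which we recall with its
proof. For states with $\operatorname{supp}\rho\subseteq\operatorname{supp}\sigma$
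and for $t>0$, let
$$m_t(\rho,\sigma)=\min_L\Big\{\tr\big[\rho\,(I-L)^*(I-L)\big]
+\frac1t\tr\big[\sigma LL^*\big]\Big\}.$$
Let $\rho=\sum_la_le_le_l^*$ and $\sigma=\sum_mb_mg_mg_m^*$ be spectral
decompositions. The minimization separates over the entries $\ip{g_m}{Le_l}$, and
gives
$$m_t(\rho,\sigma)=\sum_{l,m}|\ip{g_m}{e_l}|^2\,\frac{a_lb_m}{ta_l+b_m},$$
with $0/0=0$. For $a,b>0$ we have
$\int_0^\infty\big(\frac a{1+t}-\frac{ab}{ta+b}\big)\frac{dt}t=a\log\frac ab$.
Therefore
\begin{align}\label{eq:Kosaki}
D(\rho\|\sigma)=\int_0^\infty\Big(\frac1{1+t}-m_t(\rho,\sigma)\Big)\frac{dt}t .
\end{align}
For classical distributions the same holds with $L$ a real function.

Now let $f$ be real and take $L=M(f)$. This operator is Hermitian and
$I-L=M(1-f)$. By~\eqref{eq:dom},
$$m_t(\rho_\pi,\rho_{\pi'})\le\E_{\pi W}[(1-f)^2]+\frac1t\E_{\pi'W}[f^2].$$
Minimizing over $f$ gives $m_t(\rho_\pi,\rho_{\pi'})\le m_t(\pi W,\pi'W)$, and the
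claim follows from~\eqref{eq:Kosaki}.
\end{proof}

The next step is the auxiliary-variable argument of~\cite{GA}.

\begin{proposition}\label{prop:zero}
Let $J$ be generated from $(X,Y)$ by a channel $W(s|x,y)$, and assume that $X$ and
$Y$ are independent given $J$. Suppose that for each $j$ with $p_j>0$, the vectors
$(u_{j,x})_{x\in G}$ dominate the channel $x\mapsto W(\cdot|x,x+j)$. Then every
protocol satisfies
$$H(K_A|E^nF)\le H(K_A|K_B).$$
In particular $S(\lambda)=0$.
\end{proposition}

\begin{proof}
The sectors are orthogonal. Taking direct sums of their operators $M_s$, we see that
the whole family $(u_{y-x,x})$ dominates $W$. By Theorem~\ref{thm:dom}(i) the same
holds for $n$ copies.

Apply Theorem~\ref{thm:dom}(ii) with $\pi$ the law of $(X^n,Y^n)$ given $(K_A,F)$,
and $\pi'$ its law given $F$. The protocol acts only on $(X^n,Y^n)$, so $\rho_\pi$
and $\pi W^{\otimes n}$ are the conditional states of $E^n$ and $J^n$, and likewise
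for $\pi'$. Averaging gives $I(K_A;E^n|F)\ge I(K_A;J^n|F)$, that is,
$H(K_A|E^nF)\le H(K_A|J^nF)$.

Given $J^n$, Alice's and Bob's data and private randomness are independent. The
event that a given transcript occurs is the intersection of an event on Alice's side
and an event on Bob's side. So $K_A$ and $K_B$ are independent given $(J^n,F)$, and
$$H(K_A|J^nF)=H(K_A|K_BJ^nF)\le H(K_A|K_B).$$
\end{proof}

\subsection{Examples}

Two cases are immediate. Any family of unit vectors dominates a channel with a
constant output $s$, by taking $M(f)=f(s)I$. An orthonormal family dominates every
channel: on its span take $M_s=\sum_iW(s|i)u_iu_i^*$, and use Jensen's inequality.

The \emph{erasure channel with parameter $\eta$} outputs its input with probability
$\eta$, and the symbol $*$ otherwise.

\begin{proposition}\label{prop:erasure}
Let $(u_x)$ be unit vectors, each at squared distance at least $\eta>0$ from the
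span of the others. Then $(u_x)$ dominates the erasure channel with parameter
$\eta$.
\end{proposition}

For two vectors, the entropy comparison that results appears in~\cite{Tight}.

\begin{proof}
The $u_x$ are linearly independent. Let $(\tilde u_x)$ be the dual basis of their
span, so that $\ip{\tilde u_x}{u_y}=\delta_x(y)$. The distance of $u_x$ from the span
of the others is $1/\|\tilde u_x\|$, and hence $\eta\|\tilde u_x\|^2\le1$. Put
$$M(f)=f(*)\,I+\eta\sum_x\Delta_x\,\tilde u_x\tilde u_x^*,
\qquad\Delta_x=f(x)-f(*).$$
This is Hermitian for real $f$, and $M(1)=I$. Moreover
$M(f)u_x=f(*)u_x+\eta\Delta_x\tilde u_x$, so
\begin{align*}
\|M(f)u_x\|^2
&\le|f(*)|^2+2\eta\re\big(\overline{f(*)}\Delta_x\big)+\eta|\Delta_x|^2
=(1-\eta)|f(*)|^2+\eta|f(x)|^2 .\qedhere
\end{align*}
\end{proof}

The second example is needed only to show that our result on qutrits is sharp.

\begin{proposition}\label{prop:subset}
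Let $(u_x)_{x\in G}$ be unit vectors with $\ip{u_x}{u_y}=\gamma\in[0,1]$ for all
$x\ne y$. Let $\nu$ be the law of a random subset of $G$ that contains each point
independently with probability $\gamma$. Then $(u_x)$ dominates the channel which,
on input $x$, outputs the symbol $x$ with probability $1-\gamma$, and outputs the set
$V$ with probability $\nu(V)\one_V(x)$.
\end{proposition}

Its proof is in Appendix~\ref{app:subset}.

\section{Unequal phase weights}

We now look at states on the boundary of the region~\eqref{eq:AD}. The relevant
quantity is the Bargmann invariant~\cite{Bargmann} of three of Eve's vectors:
$$B_j(a)=\ip{u_{j,0}}{u_{j,-a}}\ip{u_{j,-a}}{u_{j,a}}\ip{u_{j,a}}{u_{j,0}}
=c_j(2a)\,\overline{c_j(a)}^{\,2}.$$

\begin{theorem}\label{thm:phase}
Suppose that for some $j$ with $p_j>0$ and some $a\in G$,
$$p_j\,|c_j(a)|^2=\sqrt{p_{j+a}\,p_{j-a}}\qquad\text{and}\qquad
B_j(a)\notin[0,\infty).$$
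Then $S>0$ on a neighborhood of $\lambda$.
\end{theorem}

Nothing is assumed about the phase errors in the other sectors. There Eve may know
$X$ and $Y$ exactly.

\begin{proof}
After Bob subtracts $j$ from his symbols we may assume $j=0$. Write $c=c_0(a)$. The
assumption on $B_0(a)$ implies $c\ne0$, and hence $p_a,p_{-a}>0$. It also implies
$a\neq-a$, since otherwise $c$ would be real and $B_0(a)=c^2$.

Let $z=c_0(2a)\bar c/c=B_0(a)/|c|^2$. Then $z\ne0$, and $\theta=|\arg z|$ lies in
$(0,\pi]$. Let $n$ be the least integer with $n\theta\ge\pi/2$. Then
$n\theta<3\pi/2$, so $\re z^n\le0$ and
\begin{align}\label{eq:z}
|1-z^n|^2\ge1+|z|^{2n}>1 .
\end{align}

Let $\mathbf a=(a,\dots,a)\in G^n$ and $\kappa=(p_a/p_{-a})^n$. For $t>0$ take
$$\alpha=\delta_{-\mathbf a}+t\kappa\,\delta_{\mathbf a},\qquad
\beta=\delta_{-\mathbf a}+t\kappa^{-1}\delta_{\mathbf a},\qquad
\alpha'=\beta'=\delta_{\mathbf 0}.$$
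We have $P(\alpha,\beta')=p_a^n+t\kappa\,p_{-a}^n=(1+t)p_a^n$, and in the same way
$P(\alpha',\beta)=(1+t)p_{-a}^n$. So the right side of~\eqref{eq:test} is
\begin{align}\label{eq:right}
(1+t)(p_ap_{-a})^{n/2}=p_0^n\,|c|^{2n}\,(1+t).
\end{align}

For the left side, put $v_\pm=u_{0,\pm a}^{\otimes n}$ and
$v_0=u_{0,0}^{\otimes n}$. The operator $\omega(\alpha',\beta')=p_0^n\,v_0v_0^*$
lives in the block with error pattern $\mathbf 0$. In that block
$\omega(\alpha,\beta)$ equals $p_0^n(v_-v_-^*+t^2v_+v_+^*)$. Let
$\varphi=v_+-\ip{v_-}{v_+}v_-$. By Lemma~\ref{lem:sqrt}, the left side
of~\eqref{eq:test} is
$$p_0^n\Big(|\ip{v_0}{v_-}|^2+t\,\ip{v_0}{[\varphi]v_0}+o(t)\Big).$$
Now $\ip{v_0}{v_+}=c^n$, $\ip{v_0}{v_-}=\bar c^{\,n}$ and
$\ip{v_-}{v_+}=c_0(2a)^n$. Therefore
$$\ip{v_0}{\varphi}=c^n-c_0(2a)^n\bar c^{\,n}=c^n(1-z^n).$$
In particular $0<\|\varphi\|\le1$, and the left side of~\eqref{eq:test} is at least
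$$p_0^n\,|c|^{2n}\big(1+t\,|1-z^n|^2+o(t)\big).$$
By~\eqref{eq:z} this exceeds~\eqref{eq:right} for small $t$, and
Lemma~\ref{lem:test} applies.
\end{proof}

When $2a\neq0$, the condition on $B_0(a)$ holds for almost all phase weights. To see
this, note that $\operatorname{Im}B_0(a)$ is a polynomial in these weights. Choose
$k$ with $\chi_k(a)=e^{i\phi}\ne\pm1$, and put weight $1-s$ on $0$ and $s$ on $k$.
The derivative of $\operatorname{Im}B_0(a)$ at $s=0$ is
$\sin2\phi-2\sin\phi\ne0$, so the polynomial does not vanish identically. In odd
dimension this applies to every $a\ne0$.

\subsection{Example: qutrits}

Let $G=\Z_3$ and $\xi=e^{2\pi i/3}$. Fix phase weights $q=(q_0,q_1,q_2)$. Fix also a
distribution $(b_{jk})$ on $\{1,2\}\times\Z_3$ with positive marginals $b_1,b_2$. For
$Q\in[0,1]$ let $\lambda^Q$ be the state with bit error rate $Q$ given by
$$\lambda^Q_{0k}=(1-Q)\,q_k,\qquad\lambda^Q_{jk}=Q\,b_{jk}\quad(j=1,2).$$
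Put $c=q_0+q_1\xi+q_2\xi^2$. Condition~\eqref{eq:AD0} is then
$$Q<Q_{\rm AD}:=\frac{|c|^2}{|c|^2+\sqrt{b_1b_2}} .$$

\begin{theorem}\label{thm:qutrit}
\begin{enumerate}[label={\rm(\roman*)}]
\item If the two smallest of $q_0,q_1,q_2$ are different, then there is
$Q'>Q_{\rm AD}$ such that $S(\lambda^Q)>0$ for all $Q<Q'$.
\item If the two smallest of $q_0,q_1,q_2$ are equal and $b$ is uniform, then
$S(\lambda^Q)=0$ for all $Q\ge Q_{\rm AD}$.
\end{enumerate}
\end{theorem}

Part (i) is the case left open in~\cite{Limits}. Part (ii) is a converse of the kind
studied there. We include it to show that (i) is sharp, and do not claim it as new.

\begin{proof}
We have $B_0(1)=\bar c^{\,3}$. This lies in $[0,\infty)$ if and only if
$c=|c|\xi^k$ for some $k$. That happens if and only if the two weights other than
$q_k$ are equal and at most $q_k$. So in case (i), Theorem~\ref{thm:phase} applies at
$Q=Q_{\rm AD}$, while~\eqref{eq:AD} covers $Q<Q_{\rm AD}$.

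In case (ii), multiplying $u_{0,x}$ by $\xi^{-kx}$ makes all inner products of
distinct vectors equal to $\gamma=|c|$. Such phases do not affect~\eqref{eq:dom}.
With $\nu$ as in Proposition~\ref{prop:subset}, define $J$ by
$$\Pr[X=x,Y=y,J=V]=\frac{p_0}{3}\,\nu(V)\,\one_V(x)\,\one_V(y),$$
and let $J=(X,Y)$ with the remaining probability. This is possible, because the sum
over $V$ equals $p_0\gamma/3\le p_0/3$ when $x=y$, and equals
$p_0\gamma^2/3\le p_{y-x}/3$ when $x\ne y$ and $Q\ge Q_{\rm AD}$. Clearly $X$ and $Y$
are independent given $J$. In sector $0$ the channel to $J$ is that of
Proposition~\ref{prop:subset}. In the other sectors Eve's vectors are orthonormal,
since $b$ is uniform. Proposition~\ref{prop:zero} gives $S(\lambda^Q)=0$.
\end{proof}

The gain over advantage distillation need not be small.

\begin{example}
Let $q=(0,\frac12,\frac12)$ and $b_1=b_2=\frac12$. Then $c=-\frac12$ and
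$Q_{\rm AD}=\frac13$. Use the test of Theorem~\ref{thm:phase} with $a=n=t=1$. The
three vectors $u_{0,x}$ span a plane, on which
$\sum_xu_{0,x}u_{0,x}^*=\frac32I$. Hence $v_0$ is an eigenvector of
$v_-v_-^*+v_+v_+^*$ with eigenvalue $\frac12$, and~\eqref{eq:test} becomes
$(1-Q)/\sqrt2>Q$. So there is key for all $Q<\sqrt2-1\approx0.414$.
\end{example}

\section{States without simultaneous errors}

In this section we assume that
\begin{align}\label{eq:cross}
\lambda_{jk}=0\qquad\text{whenever $j\ne0$ and $k\ne0$}.
\end{align}
The remaining $2d-1$ weights are arbitrary. For $j\ne0$ the vector $\psi_{j,x}$ does
not depend on $x$. So when a bit error occurs, Eve learns its value and nothing else.
Define
$$R=\frac{d^2}{\sum_k\lambda_{0k}^{-1}},$$
with $R=0$ if some $\lambda_{0k}$ vanishes.

\begin{theorem}\label{thm:exact}
Assume~\eqref{eq:cross}.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $p_j=\mu$ for all $j\ne0$, then $S(\lambda)=0$ if and only if
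$0\le p_0-\mu\le R$.
\item If the numbers $p_j$, $j\neq0$, are not all equal and $G\not\cong\Z_4$, then
$S(\lambda)>0$.
\end{enumerate}
\end{theorem}

The theorem thus decides every state satisfying~\eqref{eq:cross} over $\Z_d$ with
$d\ne4$, and over every finite field. We first explain the meaning of $R$.

\begin{lemma}\label{lem:R}
For each $x$, the squared distance of $\psi_{0,x}$ from the span of
$\{\psi_{0,y}:y\ne x\}$ is $R$.
\end{lemma}

\begin{proof}
If $\lambda_{0k}=0$, then $\sum_x\overline{\chi_k(x)}\,\psi_{0,x}=0$ and the distance
is zero. Otherwise the vectors
$\frac1d\sum_k\lambda_{0k}^{-1/2}\chi_k(x)|0,k\rangle$ form the dual basis, and each
has squared norm $1/R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For $j\ne0$ with $p_j>0$ we have $c_j\equiv1$. So by~\eqref{eq:AD}, $S(\lambda)=0$
implies
\begin{align}\label{eq:logconvex}
p_j^2\le p_{j+a}\,p_{j-a}\qquad\text{for all $j\ne0$ and all $a$}.
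\end{align}

\medskip\noindent
(i) There are three cases.

\emph{Suppose that $0\le p_0-\mu\le R$.} If $X\ne Y$, let $J=*$. If $X=Y$, let $J=X$
with probability $\eta=(p_0-\mu)/p_0$, and let $J=*$ otherwise. Then
$\Pr[X=x,Y=y,J=*]=\mu/d$ for all $x,y$, so $X$ and $Y$ are independent given $J$. In
the sectors $j\ne0$ the output $J$ is constant, and the same holds in sector $0$ if
$\eta=0$. If $\eta>0$, Lemma~\ref{lem:R} shows that each $u_{0,x}$ has squared
distance $R/p_0\ge\eta$ from the span of the others, so
Proposition~\ref{prop:erasure} applies. By Proposition~\ref{prop:zero},
$S(\lambda)=0$.

\emph{Suppose that $p_0<\mu$.} Then~\eqref{eq:logconvex} fails for $a=j$, so
$S(\lambda)>0$.

\emph{Suppose that $p_0-\mu>R$.} Fix distinct $a,b\in G$, and let
$H=G\setminus\{a,b\}$. Take $n=1$ and
$$\alpha=\beta=\one_H+t\,\delta_a,\qquad\alpha'=\beta'=\one_H+t\,\delta_b .$$
Write $\rho=\omega(\alpha,\beta)$ and $\sigma=\omega(\alpha',\beta')$. Both have
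trace
$$w=\mu(d-2+t)^2+(p_0-\mu)(d-2+t^2),$$
and
\begin{align}\label{eq:crossterm}
P(\alpha,\beta')=P(\alpha',\beta)=w-(p_0-\mu)\,t^2 .
\end{align}

The reflection $x\mapsto a+b-x$ preserves $H$ and exchanges $\alpha$ with $\alpha'$.
Hence $\sum_x\alpha(x)\alpha(x+j)=\sum_x\alpha'(x)\alpha'(x+j)$ for every $j$. It
follows that $\rho$ and $\sigma$ coincide in every sector $j\ne0$. In sector $0$ they
are
$$T+t^2\psi_{0,a}\psi_{0,a}^*\quad\text{and}\quad T+t^2\psi_{0,b}\psi_{0,b}^*,
\qquad\text{where } T=\sum_{x\in H}\psi_{0,x}\psi_{0,x}^* .$$
Let $\varphi_a$ and $\varphi_b$ be the projections of $\psi_{0,a}$ and $\psi_{0,b}$ on
$\ker T$. By Lemma~\ref{lem:sqrt},
$$\cA(\rho,\sigma)=w-\frac{t^2}2\,\big\|[\varphi_a]-[\varphi_b]\big\|_2^2+o(t^2).$$
The reflection replaces the Gram matrix of $(\psi_{0,x})$ by its complex conjugate.
This does not change distances to spans, so $\|\varphi_a\|=\|\varphi_b\|$. If these
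norms are positive, then
$$\frac12\big\|[\varphi_a]-[\varphi_b]\big\|_2^2
=\|\varphi_a\|^2-\frac{|\ip{\varphi_b}{\varphi_a}|^2}{\|\varphi_b\|^2}.$$
This is the squared distance of $\psi_{0,a}$ from the span of all the other vectors,
which is $R$ by Lemma~\ref{lem:R}. If the norms vanish, then the left side and $R$
are both zero. In either case
$$\cA(\rho,\sigma)=w-R\,t^2+o(t^2).$$
This exceeds~\eqref{eq:crossterm} for small $t$, so $S(\lambda)>0$ by
Lemma~\ref{lem:test}.

\medskip\noindent
(ii) First let $G\not\cong\Z_3,\Z_4$. We assume $S(\lambda)=0$ and show that the
$p_j$, $j\ne0$, are equal. Let $\mu=\max_{j\ne0}p_j$, which we may assume positive,
and let $j\ne0$ attain it. If $i\notin\{0,2j\}$, then $i$ and $2j-i$ are nonzero,
and~\eqref{eq:logconvex} gives $\mu^2\le p_i\,p_{2j-i}$. Thus
\begin{align}\label{eq:allbut}
p_i=\mu\qquad\text{for all }i\notin\{0,2j\}.
\end{align}
If $2j=0$ we are done. Otherwise $G$ is neither $\Z_2$ nor $\Z_2\times\Z_2$, so
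$d\ge5$. The solutions $j'$ of $2j'=2j$ form a coset of a proper subgroup, so there
are at most $d/2<d-2$ of them. Hence there is $j'\notin\{0,2j\}$ with $2j'\ne2j$.
By~\eqref{eq:allbut}, $j'$ also attains the maximum. Applying~\eqref{eq:allbut} to
$j'$ gives $p_{2j}=\mu$.

It remains to treat $G=\Z_3$ with $p_1\ne p_2$. Then $\zeta=p_0+p_1\xi+p_2\xi^2$ is
not real, so $\re\zeta^n<0$ for some $n$. Let $f(x)=\re\xi^{x_1+\dots+x_n}$, and take
$$\alpha=\beta'=1+f,\qquad\beta=\alpha'=1-f .$$
We have
$\omega(\alpha,\beta)-\omega(\alpha',\beta')=2\sum_{x,y}(f(x)-f(y))\,\omega_{xy}$.
Fix the error pattern $e=y-x$. If $e=\mathbf 0$, every term vanishes. If $e_i\ne0$,
then $\omega_{x,x+e}$ does not depend on $x_i$, while both $f(x)$ and $f(x+e)$ sum to
zero over $x_i$. So the two operators are equal, and their affinity is
$P(\alpha,\beta)$.

Finally, $\E f(X^n)=\E f(Y^n)=0$ and $\E[f(X^n)f(Y^n)]=\frac12\re\zeta^n$. Therefore
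$$P(\alpha,\beta)=3^n\big(1-\tfrac12\re\zeta^n\big)>
3^n\big(1+\tfrac12\re\zeta^n\big)=P(\alpha,\beta')=P(\alpha',\beta),$$
and Lemma~\ref{lem:test} applies.
\end{proof}

Let us compare part (i) with advantage distillation. Condition~\eqref{eq:AD0} says
that $p_0-\mu$ exceeds the squared distance of $\psi_{0,0}$ from the line through a
\emph{single} other vector $\psi_{0,a}$. The exact condition replaces this line by the
span of \emph{all} the other vectors. For qubits the two are the same.

\subsection{Example: the two-basis attack}

In the two-basis qudit protocol~\cite{Cerf}, Alice and Bob observe an error rate $Q$
in the computational basis and in the Fourier basis. The standard attack against
advantage distillation~\cite{NRA,BaeAcin} is
\begin{align}\label{eq:attack}
\lambda_{00}=1-2Q,\qquad\lambda_{j0}=\lambda_{0k}=\frac{Q}{d-1},\qquad
\lambda_{jk}=0\qquad(j,k\ne0).
\end{align}
For this state, \eqref{eq:AD0} gives key below
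$Q_{\rm AD}=2(d-1)/(4d-1+\sqrt{4d+1})$. The state is entangled for $Q<(d-1)/(2d)$,
since then $\lambda_{00}>1/d$.

\begin{corollary}\label{cor:two}
Let $0<Q\le(d-1)/(2d)$. The state~\eqref{eq:attack} has a positive key rate if and
only if
$$Q<Q_d:=\frac{2(d-1)}{4d-1+\sqrt{5+4/(d-1)}} .$$
\end{corollary}

\begin{proof}
Put $\mu=Q/(d-1)$ and $s=\lambda_{00}/\mu$, so that $s\ge2$ and
$Q=(d-1)/(s+2d-2)$. Then $p_0-\mu=\mu(s+d-2)>0$ and $R=\mu d^2s/(1+(d-1)s)$. The
inequality $p_0-\mu>R$ simplifies to
$$(d-1)(s^2-3s)+d-2>0 .$$
For $s\ge2$ this means $2s>3+\sqrt{5+4/(d-1)}$. Now apply
Theorem~\ref{thm:exact}(i).
\end{proof}

\begin{center}
\begin{tabular}{c|ccccc}
$d$ & 2 & 3 & 4 & 5 & 8\\ \hline
$Q_{\rm AD}$ & 0.2000 & 0.2739 & 0.3138 & 0.3392 & 0.3810\\
$Q_d$ & 0.2000 & 0.2931 & 0.3425 & 0.3730 & 0.4197\\
$(d-1)/(2d)$ & 0.2500 & 0.3333 & 0.3750 & 0.4000 & 0.4375
\end{tabular}
\end{center}

The Fourier transform exchanges bit and phase errors, so~\eqref{eq:attack} produces
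the same source in both bases. Hence $Q_d$ is an upper bound on the error threshold of
the two-basis protocol, for any classical post-processing of the sifted data. For
$d=2$ this is the bound $1/5$ of~\cite{SBE}.

\section{Summary of the results}\label{sec:summary}

We showed that advantage distillation is not optimal for qutrits whose two smallest
phase weights differ, which answers the question left open for these states
in~\cite{Limits}. The same holds for almost all phase weights in every odd dimension.
For states without simultaneous bit and phase errors we gave a closed-form necessary
and sufficient condition for a positive key rate. It yields the exact threshold of the
standard two-basis attack in every dimension.

Three questions are not settled here. When simultaneous errors are present,
Theorem~\ref{thm:qutrit}(i) shows that the threshold lies beyond $Q_{\rm AD}$, but does
not locate it. Corollary~\ref{cor:two} concerns one attack, and we do not determine the
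threshold of the two-basis protocol against the best attack. Lastly,
Theorem~\ref{thm:exact}(ii) leaves out non-uniform bit errors over $\Z_4$.

\appendix

\section{Proof of Lemma~\ref{lem:test}}\label{app:test}

We use three known results.
\begin{enumerate}[label=(\alph*)]
\item From i.i.d.\ copies of a source in which Alice and Bob hold classical variables
$A$ and $B$, and Eve holds a quantum system $E$, key can be distilled at rate
$H(A|E)-H(A|B)$~\cite{DW}.
\item The least error probability in distinguishing two equally likely states
$\tau_0^{\otimes N}$ and $\tau_1^{\otimes N}$ is at least
$\big(\inf_{0<s<1}\tr\tau_0^s\tau_1^{1-s}\big)^{N}e^{-o(N)}$~\cite{NS}.
\item If the least error probability in guessing a classical $A$ from $E$ is $p$, then
$H(A|E)\ge H_{\min}(A|E)=-\log(1-p)\ge p$; see~\cite{Tom}.
\end{enumerate}

Both sides of~\eqref{eq:test} are continuous in $\lambda$, so it suffices to prove
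$S(\lambda)>0$. By homogeneity we may assume that the four functions take values in
$[0,1]$. Put $\rho=\omega(\alpha,\beta)$, $\sigma=\omega(\alpha',\beta')$ and
$$w=\sqrt{\tr\rho\,\tr\sigma},\qquad g=\cA(\rho,\sigma),\qquad
v=\sqrt{P(\alpha,\beta')P(\alpha',\beta)} .$$
Then $v<g\le w$.

Alice and Bob take $2N$ blocks of length $n$, and choose independent uniform private
bits $A$ and $B$. Alice accepts with probability
$\alpha^{\otimes N}\otimes\alpha'^{\otimes N}$, evaluated at her data, if $A=0$. She
uses $\alpha'^{\otimes N}\otimes\alpha^{\otimes N}$ if $A=1$. Bob does the same with
$B$, $\beta$ and $\beta'$. They announce their decisions. Both accept with positive
probability, and we condition on this event.

The values $(0,0)$ and $(1,1)$ of $(A,B)$ then have probability proportional to
$w^{2N}$, and the other two have probability proportional to $v^{2N}$. So $H(A|B)$ is
the binary entropy of
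$$\epsilon_N=\Pr[A\ne B]\le(v/w)^{2N},$$
which gives $H(A|B)=O\big(N(v/w)^{2N}\big)$.

Given $A=B=i$, and after reordering her systems, Eve holds $\tau_i^{\otimes N}$, where
$\tau_0=\rho\otimes\sigma/w^2$ and $\tau_1=\sigma\otimes\rho/w^2$. The function
$$s\mapsto\tr\tau_0^s\tau_1^{1-s}
=w^{-2}\,\tr\rho^s\sigma^{1-s}\cdot\tr\sigma^s\rho^{1-s}$$
is a non-negative combination of exponentials on $(0,1)$, and so is convex. It is also
symmetric about $1/2$. Its minimum is therefore $(g/w)^2$. By (b) and (c),
$$H(A|E)\ge(1-\epsilon_N)\,H(A|E,A=B)\ge(g/w)^{2N}e^{-o(N)} .$$
Since $g>v$, we have $H(A|E)>H(A|B)$ for some $N$. Fix this $N$, repeat the procedure
independently, and apply (a) to the accepted runs. The rejected runs are independent of
the accepted ones, so the resulting key rate is positive.

\section{Proof of Proposition~\ref{prop:subset}}\label{app:subset}

If $\gamma=0$ the vectors are orthonormal, and if $\gamma=1$ the output is constant. So
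assume $0<\gamma<1$. Let $V\sim\nu$ and $I_x=\one_V(x)$. The functions
$$e_*=1,\qquad e_x=\frac{I_x-\gamma}{\sqrt{\gamma(1-\gamma)}}\quad(x\in G)$$
are orthonormal in $L^2(\nu)$. We work in their span, and write $\Pi$ for the
projection on it. The vectors
$I_x/\sqrt\gamma=\sqrt\gamma\,e_*+\sqrt{1-\gamma}\,e_x$ have the same Gram matrix as
the $u_x$, so we may identify them with the $u_x$.

A function $f$ of the output has values $f(x)$ on symbols and $f(V)$ on sets. Let
$f_x(V)=f(V\cup\{x\})$ and $m_x=\E f_x$. For $h$ in the span, define
$$M(f)h=\Pi\big(f(V)\,h\big)+\sum_x\big(f(x)-m_x\big)\ip{e_x}{h}\,e_x .$$
This is linear in $f$ and Hermitian for real $f$, and $M(1)=I$.

We have $f(V)I_x=f_xI_x$, and $f_x$ is independent of $I_x$. Hence the coordinates of
$M(f)u_x$ along $e_*$, along $e_x$, and along $e_y$ for $y\ne x$ are, respectively,
$$\sqrt\gamma\,m_x,\qquad\sqrt{1-\gamma}\,f(x),\qquad\sqrt\gamma\;\E[f_xe_y].$$
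By Bessel's inequality,
$$\|M(f)u_x\|^2\le(1-\gamma)|f(x)|^2+\gamma\,\E|f_x|^2
=(1-\gamma)|f(x)|^2+\sum_V\nu(V)\,\one_V(x)\,|f(V)|^2,$$
which is~\eqref{eq:dom}.

\end{document}
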